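\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\maxim{\mathfrak m}
\newcommand\tor[4]{\operatorname{Tor}^{#1}_{#2}(#3,#4)}

\begin{document}

\title[Independent elements and Tor of the absolute integral closure]
{On independent elements and the first Tor of the absolute integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that a Noetherian local domain $R$ of positive characteristic, with residue field $k$, is regular as soon as $\tor R1{R^+}k=0$. Neither excellence nor any condition on the singular locus is needed, and $R^+$ may be replaced by any perfect algebra with non-zero closed fiber. One further computation gives the result for $R^+$ in mixed characteristic.
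\end{abstract}

\maketitle

\section{Introduction}

For a domain $R$, write $R^+$ for its \emph{absolute integral closure}, the ring of all elements that are integral over $R$ in a fixed algebraic closure of its fraction field. Suppose that $R$ is excellent and local, of positive characteristic, with residue field $k$. The theorem of Hochster and Huneke \cite{HH} that $R^+$ is a big Cohen--Macaulay algebra, combined with Kunz's theorem \cite{Ku}, shows that flatness of $R^+$ characterizes regularity of $R$. Huneke \cite[Exercise 8.8]{Hu} raised the question whether the vanishing of the higher Betti numbers of $R^+$ is enough. Schoutens \cite[Theorem 1.1]{Sch} proved that $\tor R1{R^+}k=0$ forces $R$ to be regular when $R$ has an isolated singularity or $\dim R\le 2$, and Aberbach \cite{Ab} removed these two restrictions. The purpose of this note is to give an elementary proof of the following statement, which contains both of their theorems.

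\begin{thm}\label{T:main}
A Noetherian local domain $R$ of characteristic $p>0$, with residue field $k$, is regular whenever $\tor R1{R^+}k=0$.
\end{thm}

Very little about $R^+$ enters the proof. Call a ring of characteristic $p$ \emph{perfect} if its Frobenius map is bijective. What we actually show is the following.

\begin{thm}\label{T:perf}
Let $(R,\maxim,k)$ be a Noetherian local ring, and let $S$ be an $R$-algebra which is a perfect ring of characteristic $p>0$. If $\maxim S\neq S$ and $\tor R1Sk=0$, then $R$ is regular.
\end{thm}

The earlier proofs rest on substantial theory. Schoutens uses the Hochster--Huneke theorem, a criterion for finite projective dimension over isolated singularities, and Kunz's theorem. Aberbach starts from results of Schoutens and adds approximately Gorenstein rings, the $\Gamma$-construction, a count of Frobenius splittings, and Kunz's numerical criterion for regularity. Aberbach and Li \cite{AL} use test elements and phantom resolutions. Bhatt, Iyengar and Ma \cite[Theorem 4.13]{BIM} combine a bound on flat dimensions over perfect rings, a rigidity theorem for Tor, the Hochster--Huneke theorem, and the homological characterization of regularity. All four assume excellence. The last two papers also treat $\operatorname{Tor}_i$ for $i>1$, which we do not. For general perfect, and even perfectoid, algebras, \cite[Corollary 4.8]{BIM} obtains regularity from the vanishing of one $\operatorname{Tor}_i$ with $i\geq\dim R$, and leaves open whether this bound is needed. Theorem~\ref{T:perf} shows that for perfect algebras $i=1$ is always allowed.

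Our argument runs as follows. The vanishing of $\tor R1Sk$ makes a minimal set of generators of $\maxim$ \emph{independent} in $S$, in the sense of Lech \cite{Le}, and independence persists when elements are replaced by their roots (Section~\ref{s:ind}). If $R$ is not regular, the generators can be chosen so that one of them is nilpotent modulo the others. In $S$, that generator is then a linear combination of roots of the others, and this contradicts independence. The only outside facts used are Nakayama's lemma, Krull's height theorem, prime avoidance and lying over.

The notion of independence and Lemma~\ref{L:lech} are due to Lech. The idea of combining them with Frobenius is due to Kunz \cite{Ku}, whose proof that a flat Frobenius implies regularity is the closest ancestor of ours. Kunz uses the independence of $q$-th powers of the generators to compute the length of $R/\maxim^{[q]}$, and concludes with the Cohen structure theorem. That the vanishing of $\tor R1Sk$ can stand in for flatness on modules of finite length is already exploited in \cite{Sch} and \cite{Ab}. The contribution here is to apply Lech's lemma inside $S$, taking roots of a system of parameters only and leaving the remaining generators alone. A single relation then finishes the proof, with no length computation and no completion.

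The same method works in mixed characteristic.

\begin{thm}\label{T:mixed}
A Noetherian local domain $R$ of characteristic zero, with residue field $k$ of characteristic $p>0$, is regular whenever $\tor R1{R^+}k=0$.
\end{thm}

For excellent $R$ of dimension at most three, this is contained in \cite[Theorem 4.13]{BIM}. Bhatt \cite{Bh} has since established the Cohen--Macaulay property relevant to that approach in all dimensions, so for excellent rings we claim only the elementary proof. Theorem~\ref{T:mixed} plays no part in the proofs of the other two theorems.

\section{Vanishing of the first Betti number and independence}\label{s:ind}

Elements $x_1,\dots,x_n$ of a commutative ring $S$ are called \emph{independent} if in every relation $a_1x_1+\dots+a_nx_n=0$ over $S$, all coefficients $a_i$ lie in the ideal $(x_1,\dots,x_n)S$. The order of the elements is irrelevant, and we allow this ideal to be $S$. The first lemma is Lech's; we prove it so that the note is self-contained.

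\begin{lem}\label{L:lech}
If $uv,x_2,\dots,x_n$ are independent in a ring $S$, then so are $u,x_2,\dots,x_n$.
\end{lem}

\begin{proof}
Put $I:=(u,x_2,\dots,x_n)S$, and suppose that $a_1u+\sum_{i\geq2}a_ix_i=0$. Multiplying by $v$ gives a relation on $uv,x_2,\dots,x_n$ whose first coefficient is $a_1$. Hence $a_1=b_1uv+\sum_{i\geq2}b_ix_i$ for some $b_i\in S$, and in particular $a_1\in I$. Substituting this in the original relation gives
\[
(b_1u)\,uv+\sum_{i\geq2}(a_i+b_iu)\,x_i=0.
\]
By independence again, $a_i+b_iu\in I$, and so $a_i\in I$, for all $i\geq 2$.
\end{proof}

\begin{prop}\label{P:ind}
Let $(R,\maxim,k)$ be a Noetherian local ring, let $x_1,\dots,x_n$ be a minimal set of generators of $\maxim$, and let $S$ be an $R$-algebra with $\tor R1Sk=0$. If $y_i\in S$ divides $x_i$ in $S$ for each $i$, then $y_1,\dots,y_n$ are independent in $S$.
\end{prop}

\begin{proof}
Take the beginning of a free resolution of $k$,
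\[
R^m\xrightarrow{\ \varphi\ }R^n\xrightarrow{(x_1,\dots,x_n)}R.
\]
Since the $x_i$ generate $\maxim$ minimally, the entries of $\varphi$ lie in $\maxim$. The hypothesis says that this sequence remains exact after tensoring with $S$. Thus every relation on $x_1,\dots,x_n$ over $S$ has its coefficients in $\maxim S$, which means that $x_1,\dots,x_n$ are independent in $S$. Now use Lemma~\ref{L:lech} to replace $x_i$ by $y_i$, one index at a time.
\end{proof}

\section{Proofs}

Throughout this section, $(R,\maxim,k)$ is a Noetherian local ring of dimension $d$ and embedding dimension $n\geq d$, so that $R$ is regular precisely when $n=d$. We fix a minimal set of generators $x_1,\dots,x_n$ of $\maxim$ such that $x_1,\dots,x_d$ is a system of parameters.

The existence of such generators is standard. For $i=1,\dots,d$, use prime avoidance to pick $x_i\in\maxim$ outside $\maxim^2+(x_1,\dots,x_{i-1})R$ and outside the minimal primes of $(x_1,\dots,x_{i-1})R$. None of these ideals contains $\maxim$, since $i-1<d\leq n$. Every prime containing $x_1,\dots,x_i$ then has height at least $i$, so $x_1,\dots,x_d$ is a system of parameters. Its image in $\maxim/\maxim^2$ is linearly independent, and we extend it to a basis.

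\subsection*{Proof of Theorem~\ref{T:perf}}
Suppose that $n>d$. For some power $q$ of $p$ we can write $x_n^q=a_1x_1+\dots+a_dx_d$ with $a_i\in R$. Taking $q$-th roots in the perfect ring $S$ gives
\begin{equation}\label{eq:rel}
x_n-a_1^{1/q}x_1^{1/q}-\dots-a_d^{1/q}x_d^{1/q}=0.
\end{equation}
By Proposition~\ref{P:ind}, the elements
\begin{equation}\label{eq:seq}
x_1^{1/q},\dots,x_d^{1/q},\ x_{d+1},\dots,x_n
\end{equation}
are independent in $S$. As \eqref{eq:rel} is a relation among them in which $x_n$ has coefficient $1$, they generate the unit ideal. But $\maxim S\neq S$, and a maximal ideal containing $\maxim S$ contains all of them. This contradiction shows that $n=d$. \qed

\subsection*{Proof of Theorem~\ref{T:main}}
The ring $R^+$ is a domain of characteristic $p$ in which every element has a $p$-th root, so it is perfect. It is integral over $R$, so $\maxim R^+\neq R^+$ by lying over. Apply Theorem~\ref{T:perf} with $S=R^+$. \qed

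\begin{rem}
The implication in Kunz's theorem on which \cite{Sch} relies is itself a consequence of Theorem~\ref{T:perf}. Indeed, if $R$ has characteristic $p$ and its Frobenius map $F$ is flat, then $S:=\varinjlim(R\xrightarrow{F}R\xrightarrow{F}\cdots)$ is a perfect flat $R$-algebra with $\maxim S\neq S$.
\end{rem}

In mixed characteristic, extraction of $p$-th roots is not additive, and a relation like \eqref{eq:rel} has to be found by successive approximation. The computation below is an elementary form of a familiar fact about perfectoid rings, namely that their $p$-completed quotients by compatible systems of $p$-power roots are reduced. We do not use that theory.

\subsection*{Proof of Theorem~\ref{T:mixed}}
Suppose that $n>d$. For each $i\leq d$, choose a compatible system of roots $x_i^{1/q}\in R^+$, where $q$ runs over the powers of $p$. Let $J$ be the increasing union of the ideals $(x_1^{1/q},\dots,x_d^{1/q})R^+$, and let $W$ be the set of all $w\in R^+$ with $w^p\in J$. We claim that $W\subseteq J$.

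Fix $\pi\in R^+$ with $\pi^p=p$, and let $w\in W$. Write $-w^p=\sum_{i\le d}c_ix_i^{1/q}$ with $c_i\in R^+$, and put $u_i:=c_i^{1/p}x_i^{1/(pq)}\in J$, for some choice of $p$-th roots of the $c_i$. Then $w^p+u_1^p+\dots+u_d^p=0$. Each mixed term in the expansion of $(w+u_1+\dots+u_d)^p$ involves some $u_i$ and has a multinomial coefficient divisible by $p$. Therefore
\[
(w+u_1+\dots+u_d)^p=pz\qquad\text{for some }z\in J.
\]
The fraction $w':=(w+u_1+\dots+u_d)/\pi$ satisfies $(w')^p=z$, so it lies in $R^+$, and hence in $W$. This shows that $W\subseteq J+\pi W$, and by iteration, that $W\subseteq J+\pi^NR^+$ for every $N$. Since $p\in\maxim$, some power of $\pi$ lies in $(x_1,\dots,x_d)R\subseteq J$, and the claim follows.

Now $x_n^{p^e}\in J$ for some $e$, so applying the claim $e$ times gives $x_n\in J$. For large $q$, there is thus a relation over $R^+$ among the elements \eqref{eq:seq} in which $x_n$ has coefficient $1$. By Proposition~\ref{P:ind}, these elements generate the unit ideal. This is impossible, since they all belong to any prime of $R^+$ lying over $\maxim$. \qed

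\end{document}
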